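\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{\bf Mass Transportation Through Hessenberg Matrices, and Log-Sobolev Inequalities for Planar Coulomb Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Log-Sobolev inequalities for the planar Coulomb gas of $N$ particles at fixed inverse temperature $\beta$, in a uniformly convex potential with bounded Hessian. Although the energy is not convex, we show that for $\beta\le2\sqrt2$, and so for the Ginibre ensemble, the inequality holds with the sharp constant of the potential, up to a defect negligible at the large deviation scale $N^2$. In contrast with the real line, this fails at low temperature: for the quadratic potential the constant must be multiplied by a factor of exact order $\beta$. With a larger constant, the defect for symmetric functions is of order $N$ at every temperature. The proofs use a coupling through Hessenberg matrices and the Menger curvature of the limiting measures.
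\end{abstract}

\section{Introduction}

For a log-gas on the real line, the logarithmic Sobolev (Log-Sobolev) inequality exists at two levels. The energy of $N$ ordered particles is convex. If $V(x)-\rho x^2$ is convex, the Bakry-\'Emery criterion therefore gives a Log-Sobolev inequality with the constant of the potential, whatever the temperature (see \cite{CL}). When $N\to\infty$ one obtains the free Log-Sobolev inequality of Biane \cite{Bi} and Hiai, Petz and Ueda \cite{HPU}. Ledoux and Popescu \cite{LP} proved the latter directly, along with the transportation, HWI and Brunn-Minkowski inequalities, from the concavity of the logarithm along monotone maps. Both arguments depend on the order of the line. In the plane the Hessian of $-\log|z|$ has eigenvalues $\pm|z|^{-2}$, and neither of them applies.

Throughout, $V:\C\to\R$ is $C^2$, with $\min V=0$ and
\begin{equation}\label{V}
2\rho\,\mathrm{Id}\le\nabla^2V\le\Lambda\,\mathrm{Id},\qquad\rho>0 .
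\end{equation}
Let $\Omega_N\subset\C^N$ be the set of configurations of distinct points, and write $z_{ij}=z_i-z_j$. The Coulomb gas at inverse temperature $\beta>0$ is
\[
P_N(dz)=\frac1{Z_N}e^{-\frac\beta2H_N(z)}dz,\qquad
H_N(z)=N\sum_iV(z_i)-\sum_{i\ne j}\log|z_{ij}| .
\]
The Ginibre ensemble is the case $\beta=2$, $V(z)=|z|^2$. The empirical measure $L_N=\frac1N\sum_i\delta_{z_i}$ concentrates at speed $N^2$ on the compactly supported minimizer $\mu_V$ of the logarithmic energy (cf. \cite{ST}, \cite{CHM})
\[
E(\mu)=\int V\,d\mu-\iint\log|x-y|\,\mu(dx)\mu(dy).
\]
For a probability measure $\nu=F^2P_N$, with $F$ real and in the closure of $C_c^\infty(\C^N)$ in $H^1(P_N)$, the relative entropy and Fisher information are
\[
\Ent(\nu)=\int F^2\log F^2\,dP_N,\qquad I(\nu)=4\int|\nabla F|^2dP_N .
\]
If the interaction were convex, we would have $\Ent(\nu)\le I(\nu)/(2\beta\rho N)$.

The dependence on $N$ of such inequalities was raised by Bolley, Chafa\"{\i} and Fontbona \cite{BCF}, and by Rosenzweig and Serfaty \cite{RS}. Uniform Log-Sobolev inequalities have recently been obtained in the high temperature scaling, in which $\beta$ is of order $1/N$ \cite{R}, \cite{GLNW}. For the Ginibre ensemble, Chafa\"{\i} \cite{Ch} and Suzuki \cite{Su} found the spectral gap on symmetric functions. The paper \cite{Ch} also covers a class of rotation invariant potentials, and proves a uniform Log-Sobolev inequality for symmetric radial functions. It asks for the sharp Log-Sobolev constant on all symmetric functions (Problem 1.11). These results use the determinantal structure and rotation invariance.

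We use neither. Our main result, Theorem \ref{t:main}, is that for every $\beta>0$ and every $V$ satisfying \eqref{V},
\begin{equation}\label{i:1}
\Ent(\nu)\le\frac{K(\beta)+\varepsilon_N}{2\beta\rho N}\,I(\nu)+\varepsilon_NN^2,
\qquad
K(\beta)=\max\Big\{1,\frac{\sqrt{1+\beta^2}-1}{2}\Big\},
\end{equation}
where $\varepsilon_N\to0$ does not depend on $\nu$. Note that $K(\beta)=1$ exactly when $\beta\le2\sqrt2$. In this range, at the scale of large deviations, the planar gas behaves as if its energy were convex. In particular the sharp constant for the Ginibre ensemble at this scale is the Gaussian one.

The growth of $K(\beta)$ is not an artefact of the proof. Theorem \ref{t:lower} shows that for quadratic $V$, any constant admissible in \eqref{i:1} is at least $\max\{1,c\beta\}$. The inequality for $N$ particles is thus not a formal consequence of the corresponding inequality for densities, in which $\beta$ does not appear. At low temperature the particles can freeze along a curve, and the forces that would spread a continuous layer of charge then cancel.

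If the sharp constant is given up, the defect can be made extensive. Theorem \ref{t:N} states that for symmetric $\nu$,
\begin{equation}\label{i:2}
\Ent(\nu)\le\frac{C(1+\beta^2)}{\beta\rho N}\,I(\nu)+C'N .
\end{equation}
Here and below $C,c$ are absolute constants, and $C'$ depends only on $\beta$ and $V$. We do not remove the defect altogether, so the problem of \cite{Ch} in its exact form remains open.

The proof of \eqref{i:1} has three steps. First, we replace the monotone map of \cite{LP} by a coupling of two configurations through their Hessenberg forms. This gives an HWI inequality with an explicit correction. The reduction is Arnoldi's \cite{Ar}, and the concavity it reveals is the planar counterpart of that of the tridiagonal models \cite{DE}, \cite{KRV}. Second, we extend the resulting Log-Sobolev inequality to measures that charge curves, using the identity of Melnikov \cite{Me} and the rectifiability theorem of L\'eger \cite{Le}. Third, we show that thermal fluctuations along such curves pay for the correction when $\beta\le2\sqrt2$. This step is a local form of Calogero's ground state substitution \cite{Ca}, whose exponent produces the function $K(\beta)$.

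Sections 2, 3 and 4 carry out these steps. Section 5 proves \eqref{i:1} and applies it to the Langevin dynamics. Section 6 contains the lower bounds on the constant, and Section 7 the proof of \eqref{i:2}.

\section{HWI Inequality for Finite Configurations}

We identify vectors with complex numbers, so that $a\cdot b=\re(\bar ab)$, and $D(a,r)$ denotes a closed disc. For $z\in\Omega_N$ set
\[
u_i=\sum_{j\ne i}\frac1{z_{ij}},\qquad\text{so that}\qquad\nabla_iH_N=N\nabla V(z_i)-2\bar u_i .
\]

\begin{theorem}[HWI inequality]\label{t:hwi}
For $x\in\Omega_N$ let $\mathcal D(x)=|\nabla H_N(x)|^2+4\sum_{i\ne j}|x_{ij}|^{-2}$.
\begin{enumerate}
\item For all $x,y\in\Omega_N$ there is a doubly stochastic matrix $\pi$ such that, with $d^2=\sum_{i,l}\pi_{il}|x_i-y_l|^2$,
\begin{equation}\label{hwi}
H_N(x)-H_N(y)\le\sqrt{\mathcal D(x)}\,d-\rho Nd^2 .
\end{equation}
\item In particular,
\begin{equation}\label{pl}
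H_N(x)-\inf H_N\le\frac{\mathcal D(x)}{4\rho N}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v=(1,\dots,1)^T$, and for a matrix $A$ put $\kappa(A)=\det[v,Av,\dots,A^{N-1}v]$. If $X=\mathrm{diag}(x)$, then $\kappa(X)$ is the Vandermonde determinant $\Delta(x)$.

Gram-Schmidt orthogonalization of $v,Xv,\dots,X^{N-1}v$ gives an orthonormal basis $e_0,\dots,e_{N-1}$ with
\[
Xe_{k-1}\in a_ke_k+\mathrm{span}(e_0,\dots,e_{k-1}),\qquad a_k>0 .
\]
For $Y=\mathrm{diag}(y)$ we get in the same way a basis $(e_k')$ and numbers $b_k>0$. Let $U$ be the unitary matrix with $Ue_k'=e_k$, so that $Uv=v$, and set $G=UYU^*-X$. In the basis $(e_k)$ the matrix $X+sG$ is upper Hessenberg, with subdiagonal entries $(1-s)a_k+sb_k$. Hence, for $0\le s\le1$,
\[
|\kappa(X+sG)|=N^{N/2}\prod_{k=1}^{N-1}\big((1-s)a_k+sb_k\big)^{N-k}.
\]
The logarithm of this quantity is concave in $s$. It equals $\log|\Delta(x)|$ at $s=0$ and $\log|\Delta(y)|$ at $s=1$.

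We compute its derivative at $0$ in the standard basis. For small $s$ we have $X+sG=R\,\mathrm{diag}(\lambda)R^{-1}$, where
\[
\lambda_i=x_i+sG_{ii}+O(s^2),\qquad R=\mathrm{Id}+sS+O(s^2),\qquad S_{ii}=0,\quad S_{ij}=-\frac{G_{ij}}{x_{ij}} .
\]
Since $\kappa(X+sG)=\det R\cdot\prod_i(R^{-1}v)_i\cdot\Delta(\lambda)$, concavity gives
\begin{equation}\label{conc}
\log|\Delta(y)|-\log|\Delta(x)|\le\re\Big(\sum_iu_i(x)G_{ii}+\sum_{i\ne j}\frac{G_{ij}}{x_{ij}}\Big).
\end{equation}

Now take $\pi_{il}=|U_{il}|^2$. Then $G_{ii}=\sum_l\pi_{il}(y_l-x_i)$. As in \cite{HW}, the entries of $GU$ are $U_{il}(y_l-x_i)$, so that $\sum_{i,j}|G_{ij}|^2=d^2$. Averaging the inequality
\[
V(y_l)\ge V(x_i)+\nabla V(x_i)\cdot(y_l-x_i)+\rho|y_l-x_i|^2
\]
against $\pi$ and using \eqref{conc}, we find
\[
H_N(y)-H_N(x)\ge\sum_i\nabla_iH_N(x)\cdot G_{ii}-2\,\re\sum_{i\ne j}\frac{G_{ij}}{x_{ij}}+\rho Nd^2 .
\]
Cauchy's inequality yields \eqref{hwi}, and maximizing over $d$ yields \eqref{pl}.
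\end{proof}

The second term of $\mathcal D$ is negligible for configurations that fill an area. This gives the planar analogue, for densities, of the free Log-Sobolev inequality. We need it only as an intermediate step. Write $\cC\mu(z)=\int(z-w)^{-1}\mu(dw)$.

\begin{corollary}\label{c:mf}
If the probability measure $\mu$ has a bounded density with compact support, then
\begin{equation}\label{mf}
E(\mu)-E(\mu_V)\le\frac1{4\rho}\int\big|\nabla V-2\overline{\cC\mu}\big|^2d\mu .
\end{equation}
\end{corollary}

\begin{proof}
By placing points on a fine grid, we can choose $x^N\in\Omega_N$ in a fixed compact set, with $L_N\to\mu$ and mutual distances at least a constant times $N^{-1/2}$. The separation gives, with constants depending on $\mu$,
\[
\sum_{i\ne j}|x_{ij}|^{-2}=O(N^2\log N),\qquad
\max_i\frac1N\sum_{j:\,0<|x_{ij}|<\delta}|x_{ij}|^{-1}=O(\delta).
\]
Therefore $\max_i|u_i/N-\cC\mu(x_i)|\to0$, and $N^{-3}\mathcal D(x^N)$ converges to the integral in \eqref{mf}. Also $N^{-2}H_N(x^N)\to E(\mu)$. Integrating $H_N$ against $\mu_V^{\otimes N}$ shows that $\limsup N^{-2}\inf H_N\le E(\mu_V)$. It remains to pass to the limit in \eqref{pl}.
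\end{proof}

\section{Log-Sobolev Inequality for Singular Measures}

Let $c(x,y,z)$ be the inverse of the radius of the circle through $x,y,z$. It is set to $0$ when the points are collinear or two of them coincide, and it is lower semicontinuous. For distinct points, summing over the six permutations,
\begin{equation}\label{mel}
\sum_{\rm perm}\frac1{(x-y)\overline{(x-z)}}=c(x,y,z)^2,\qquad
\sum_{\rm perm}\frac1{(x-y)(x-z)}=0 .
\end{equation}
The first formula is Melnikov's identity \cite{Me}, and the second is elementary. For an atomless probability measure $\mu$ with finite second moment put
\[
M(\mu)=\frac16\iiint c^2\,d\mu\,d\mu\,d\mu,\qquad
Q(\mu)=\int|\nabla V|^2d\mu-2\iint k_V\,d\mu\,d\mu,
\]
where
\[
k_V(x,y)=\frac{(\nabla V(x)-\nabla V(y))\cdot(x-y)}{|x-y|^2}.
\]
The kernel $k_V$ is bounded, and continuous off the diagonal. For a bounded density with compact support, Fubini's theorem gives
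\begin{equation}\label{QM}
\int|\cC\mu|^2d\mu=M(\mu),\qquad\int\big|\nabla V-2\overline{\cC\mu}\big|^2d\mu=Q(\mu)+4M(\mu).
\end{equation}

Call $\mu$ \emph{regular} if $M(\mu)<\infty$ and $\limsup_{r\to0}\mu(D(x,r))/r<\infty$ for $\mu$-almost every $x$. The compact sets
\[
F_m=\{x:\ |x|\le m,\ \mu(D(x,r))\le mr\text{ for all }r>0\}
\]
then increase to a set of full measure. Write $\mu_{x,r}(A)=r^{-1}\mu(x+rA)$, and let $\cH^1$ be the one-dimensional Hausdorff measure.

We use the following theorem of L\'eger \cite{Le}. If $A\subset\C$ is a Borel set with $\cH^1(A)<\infty$ and $\iiint_{A^3}c^2\,d\cH^1d\cH^1d\cH^1<\infty$, then $A$ is covered, up to an $\cH^1$-null set, by countably many Lipschitz curves.

\begin{lemma}\label{l:tan}
If $\mu$ is regular, then for $\mu$-almost every $x$ there are a number $\theta(x)\in[0,\infty)$ and a line $\ell_x$ through $0$ such that $\mu_{x,r}\to\theta(x)\cH^1|_{\ell_x}$ vaguely as $r\to0$.
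\end{lemma}

\begin{proof}
Where the upper density vanishes, take $\theta=0$. Let $A$ be the set of points of $F_m$ with upper density greater than $1/k$. On $A$ the measures $\mu$ and $\cH^1$ are comparable \cite[Theorem 6.9]{Ma}. By L\'eger's theorem $\mu|_A$ is a rectifiable measure, so it has the stated blow-ups almost everywhere \cite[Theorem 2.83]{AFP}. At almost every $x\in A$, the differentiation theorem gives $\mu(D(x,r)\setminus A)=o(r)$, so $\mu$ has the same blow-ups there.
\end{proof}

For regular $\mu$ define
\[
T(\mu)=\frac{\pi^2}3\int\theta^2d\mu .
\]
The constant comes from a classical identity. For $f\in C_c^\infty(\R)$ let $hf(s)=p.v.\int f(t)(s-t)^{-1}dt$. The function $hf-i\pi f$ is the boundary value of a Cauchy transform, so its cube has integral zero. Taking imaginary parts,
\begin{equation}\label{cube}
\int(hf)^2f\,ds=\frac{\pi^2}3\int f^3ds .
\end{equation}

\begin{theorem}[Log-Sobolev for singular measures]\label{t:sing}
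Let $\mu$ be a regular probability measure with finite second moment. Then
\begin{enumerate}
\item $Q(\mu)+4M(\mu)+4T(\mu)\ge0$;
\item $E(\mu)-E(\mu_V)\le\dfrac1{4\rho}\big(Q(\mu)+4M(\mu)+8T(\mu)\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the normalized restrictions of $\mu$ to the sets $F_m$. As $m\to\infty$, their values of $Q$ and $E$ converge to those of $\mu$. Their values of $M$ and $T$ are at most $\mu(F_m)^{-3}$ times those of $\mu$. We may thus assume that $\mu$ has compact support and that $\mu(D(x,r))\le mr$ for all discs.

Let $\xi,\xi',\xi''$ be independent and uniform on the unit disc, and let $\mu_\eta$ be the convolution of $\mu$ with the law of $\eta\xi$. Then $Q(\mu_\eta)\to Q(\mu)$ and $\liminf E(\mu_\eta)\ge E(\mu)$ as $\eta\to0$. In view of \eqref{mf} and \eqref{QM}, both assertions follow from
\begin{align}
\limsup_{\eta\to0}M(\mu_\eta)&\le M(\mu)+2T(\mu),\label{up}\\
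\liminf_{\eta\to0}\int\big|\nabla V-2\overline{\cC\mu_\eta}\big|^2d\mu_\eta&\ge4T(\mu).\label{low}
\end{align}
We will use the function $S(w)=\E\,\mathrm{sign}\,\mathrm{Im}(w-\xi')$. Note that $S(\xi)$ is uniform on $[-1,1]$.

To prove \eqref{up}, write $M(\mu_\eta)=\frac16\iiint g_\eta\,d\mu\,d\mu\,d\mu$, with
\[
g_\eta(x,y,z)=\E\,c(x+\eta\xi,y+\eta\xi',z+\eta\xi'')^2 .
\]
Since $c^2\le4/(|x-y||x-z|)$, the function $g_1$ is bounded and continuous. Fix $R>8$.

Take first a triple of diameter greater than $R\eta$, labelled so that $x,y$ are the closest pair. Then $|y-z|\ge R\eta/2$, and $c=2\sin\omega/|y-z|$, where $\omega$ is the angle at $x$. Moving each point by at most $\eta$ changes $\omega$ by at most $C\eta/\max(|x-y|,\eta)$. Hence
\[
\sqrt{g_\eta}\le\Big(1-\frac4R\Big)^{-1}\Big(c+\frac{C\eta}{\max(|x-y|,\eta)\,|y-z|}\Big).
\]
By linear growth, the square of the last fraction has integral at most $Cm^2/R$ over $\{|y-z|\ge R\eta/2\}$. So these triples contribute at most $M(\mu)+o(1)$ as $R\to\infty$, uniformly in $\eta$.

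For the other triples, let $0\le\zeta\le1$ be a continuous radial function with compact support, equal to $1$ on $D(0,R)$. They contribute at most $\int G_\eta\,d\mu$, where
\[
G_\eta(x)=\frac16\iint\zeta(y)\zeta(z)\,g_1(0,y,z)\,\mu_{x,\eta}(dy)\mu_{x,\eta}(dz).
\]
These functions are uniformly bounded. By Lemma \ref{l:tan} and rotation invariance, they converge almost everywhere to $a_R\theta^2$, with a constant $a_R$ that does not depend on $\mu$.

To bound $a_R$, apply this to $\mu=f(s)\,ds$ on the real axis, with $f$ smooth and compactly supported. The Plemelj formula gives $\cC\mu_\eta(s+\eta\xi)\to hf(s)-i\pi f(s)S(\xi)$, boundedly. Since $\int G_\eta\,d\mu\le M(\mu_\eta)$, formulas \eqref{QM} and \eqref{cube} give
\[
a_R\int f^3\le\int(hf)^2f+\frac{\pi^2}3\int f^3=\frac{2\pi^2}3\int f^3 .
\]
Thus $a_R\le2\pi^2/3$, and \eqref{up} follows on letting $R\to\infty$.

To prove \eqref{low}, let $k$ be the Cauchy transform of the law of $\xi$. For $w,w'$ in the unit disc,
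\[
\cC\mu_\eta(x+\eta w)-\cC\mu_\eta(x+\eta w')=\int\big(k(w-y)-k(w'-y)\big)\mu_{x,\eta}(dy).
\]
The integrand is continuous and $O((1+|y|)^{-2})$. By Lemma \ref{l:tan} and linear growth, the integral converges for almost every $x$. After a rotation making $\ell_x$ horizontal, the limit is $-i\pi\theta(x)(S(w)-S(w'))$.

Now use $\E|\phi(\xi)|^2\ge\frac12\E|\phi(\xi)-\phi(\xi')|^2$ for $\phi(w)=(\nabla V-2\overline{\cC\mu_\eta})(x+\eta w)$. Since $S(\xi)$ has variance $1/3$, Fatou's lemma gives \eqref{low}.
\end{proof}

\begin{remark}
For a measure on the real axis and a potential even in $\mathrm{Im}\,z$, the quantity in the first item is the free Fisher information of \cite{LP}. For the expression $M+T$ as the squared norm of a principal value Cauchy transform, see Tolsa and Verdera \cite{TV}. The additional term $4T$ in the second item is the mean square of the normal force inside a thin layer of charge.
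\end{remark}

\section{Fisher Information Near Curves}

From now on $\alpha=\beta/2$. Let
\[
t=\frac{\alpha^2}{K(\beta)}=\min\Big\{\alpha^2,\frac{1+\sqrt{1+4\alpha^2}}2\Big\}.
\]
We will use only that
\begin{equation}\label{t}
0<t\le\alpha^2\qquad\text{and}\qquad t^2\le\alpha^2+t .
\end{equation}
For real $\psi\in C_c^1(\Omega_N)$ with $\int\psi^2=1$, let $\E$ denote the expectation under $\psi^2dz$, and set
\[
J(\psi)=\int|\nabla\psi|^2dz+\alpha^2\,\E\sum_i|u_i|^2 .
\]

For a weight $\chi:\C\to[0,1]$, write $\chi_i=\chi(z_i)$, $u_i^\chi=\sum_{j\ne i}\chi_j/z_{ij}$ and
\[
A_\chi=\sum_{i\ne j}\frac{\chi_i\chi_j}{|z_{ij}|^2}+\frac16\sum_{i,j,k}\chi_i\chi_j\chi_k\,c(z_i,z_j,z_k)^2 .
\]
With $B_\chi=\sum_{i\ne j}\chi_i\chi_j(1-\chi_j)|z_{ij}|^{-2}$, the identities \eqref{mel} give
\begin{equation}\label{A}
A_\chi=\sum_i\chi_i|u_i^\chi|^2+B_\chi,\qquad
\re\sum_{i\ne j}\frac{\chi_i\chi_j}{z_{ij}^2}\ge\re\sum_i\chi_i(u_i^\chi)^2-B_\chi .
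\end{equation}
In particular $\sum_i|u_i|^2=A_1$ is a sum of nonnegative terms. It therefore dominates $\sum_lA_{\chi^l}$ for any weights $\chi^l$ with $\chi^l\chi^{l'}=0$ for $l\ne l'$.

Suppose that $\chi$ is the indicator of a subset of $D(a,r)$ containing $n$ particles. Then $\sum_i\chi_i(z_i-a)u_i^\chi=n(n-1)/2$, and Cauchy's inequality gives
\begin{equation}\label{vir}
A_\chi\ge\frac{n(n-1)^2}{4r^2}.
\end{equation}

\begin{proposition}\label{p:liminf}
Assume that $J(\psi_N)=O(N^3)$, and that under $\psi_N^2dz$ the empirical measure $L_N$ converges weakly, in probability, to a fixed probability measure $\mu$. Then $\mu$ is atomless and regular, and
\begin{equation}\label{liminf}
\liminf_{N\to\infty}\frac{J(\psi_N)}{N^3}\ge\alpha^2M(\mu)+(\alpha^2+t)\,T(\mu).
\end{equation}
\end{proposition}

\begin{proof}
Lower semicontinuity of $c$ gives $M(\mu)<\infty$. By \eqref{vir}, the sums $\sum_l\mu(D_l)^3/r_l^2$ are bounded uniformly over finite families of disjoint discs $D_l$ of radii $r_l$. So $\mu$ has no atoms.

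Let $Z$ be the set where the upper density is infinite. For any $m$, Vitali's covering theorem for Radon measures \cite[Theorem 2.8]{Ma} covers almost all of $Z$ by disjoint discs with $\mu(D_l)\ge mr_l$. Hence $m^2\mu(Z)$ is bounded, and $\mu$ is regular.

We next prove a local estimate. Fix a disc $D$, a smooth weight $\chi$ supported in $D$, a smooth real function $\gamma$ and a unit vector $\tau$. By a rotation we take $\tau=1$ in the computation. Let $\partial_i$ be the derivative with respect to $\re z_i$, and put
\[
R_i=\re u_i^\chi,\qquad \gamma_i=\gamma(z_i),\qquad X_i=t\chi_i(R_i-N\gamma_i).
\]
Expanding $\int_{\{z_i\in D\}}(\partial_i\psi-X_i\psi)^2\ge0$ and integrating by parts, we get
\[
\int_{\{z_i\in D\}}(\partial_i\psi)^2dz\ge\E\big[-\partial_iX_i-X_i^2\big].
\]
Moreover,
\[
-\sum_i\partial_iX_i=t\,\re\sum_{i\ne j}\frac{\chi_i\chi_j}{z_{ij}^2}+O(N^2),
\]
uniformly in the configuration. Indeed, the only other singular term is a multiple of
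\[
\sum_i(\partial\chi)_iR_i=\frac12\sum_{i\ne j}\big((\partial\chi)_i\chi_j-(\partial\chi)_j\chi_i\big)\re\frac1{z_{ij}},
\]
and its summands are bounded.

By \eqref{A} and $t\le\alpha^2$,
\[
\alpha^2A_\chi+t\,\re\sum_{i\ne j}\frac{\chi_i\chi_j}{z_{ij}^2}
\ge\sum_i\chi_i\big(\alpha^2|u_i^\chi|^2+t\,\re(u_i^\chi)^2\big)\ge(\alpha^2+t)\sum_i\chi_iR_i^2 .
\]
By the second condition in \eqref{t}, $X_i^2\le(\alpha^2+t)\chi_i(R_i-N\gamma_i)^2$. Altogether,
\begin{equation}\label{local}
\sum_i\int_{\{z_i\in D\}}|\nabla_i\psi|^2dz+\alpha^2\E A_\chi
\ge(\alpha^2+t)\,\E\sum_i\chi_i\big(2N\gamma_iR_i-N^2\gamma_i^2\big)-O(N^2).
\end{equation}
Divide by $N^3$ and symmetrize in $i,j$. For a general direction $\tau$, the right hand side then converges to $(\alpha^2+t)\Psi$, where
\[
\Psi=\iint\chi(x)\chi(y)\big(\gamma(x)-\gamma(y)\big)\re\frac{\tau}{x-y}\,\mu(dx)\mu(dy)-\int\chi\gamma^2d\mu .
\]
Here we used that the kernel is bounded and continuous off the diagonal, and that $\mu$ has no atoms.

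Apply \eqref{local} to finitely many disjoint discs $D_l$ of radius at most $\delta$. The triples of diameter greater than $2\delta$ occur in none of the $A_{\chi^l}$. Therefore
\begin{equation}\label{sum}
\liminf\frac{J(\psi_N)}{N^3}\ge\frac{\alpha^2}6\iiint_{\mathrm{diam}>2\delta}c^2\,d\mu\,d\mu\,d\mu+(\alpha^2+t)\sum_l\Psi_l .
\end{equation}

It remains to choose the discs. Given $\varepsilon>0$, take a smooth radial weight $\chi_0$ supported in the unit disc, whose restriction $f$ to $\R$ satisfies $\int f^3>2(1-\varepsilon)$. Let $x$ be a point as in Lemma \ref{l:tan}, with $\theta(x)>0$ and $\ell_x=\tau\R$. On $D=D(x,r)$ use
\[
\chi(z)=\chi_0\Big(\frac{z-x}r\Big),\qquad\gamma(z)=\theta(x)\,hf\Big(\re\frac{z-x}{\tau r}\Big).
\]
As $r\to0$ we have $\mu(D)/r\to2\theta(x)$ and, by \eqref{cube},
\[
\frac\Psi r\longrightarrow\theta(x)^3\Big(2\int(hf)^2f-\int(hf)^2f\Big)=\frac{\pi^2}3\theta(x)^3\int f^3 .
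\]
Fix $m$. By the differentiation theorem, for almost every such $x$ and all small $r$,
\[
\Psi\ge(1-\varepsilon)\frac{\pi^2}3\int_D\min(\theta,m)^2d\mu .
\]
Vitali's theorem covers almost all of $\{\theta>0\}$ by disjoint discs of this kind with radii at most $\delta$. Use finite subfamilies in \eqref{sum}, and let $\varepsilon\to0$, $m\to\infty$ and $\delta\to0$. This proves \eqref{liminf}.
\end{proof}

\section{Log-Sobolev Inequality for the Coulomb Gas}

We can now prove the main result. No symmetry of $\nu$ is required.

\begin{theorem}[Log-Sobolev]\label{t:main}
Let $V$ satisfy \eqref{V} and let $\beta>0$. There is a sequence $\varepsilon_N\to0$ such that, for all large $N$ and every probability measure $\nu=F^2P_N$,
\begin{equation}\label{main}
\Ent(\nu)\le\frac{K(\beta)+\varepsilon_N}{2\beta\rho N}\,I(\nu)+\varepsilon_NN^2 .
\end{equation}
Here $K(\beta)=1$ for $\beta\le2\sqrt2$, and $K(\beta)=(\sqrt{1+\beta^2}-1)/2$ for $\beta\ge2\sqrt2$.
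\end{theorem}

We begin with some formulas that will also serve in the next two sections. The diagonals have real codimension two, so a symmetric logarithmic cutoff shows that $C_c^\infty(\Omega_N)$ is dense in the form domain. Since entropy is lower semicontinuous, it is enough to consider $F\in C_c^\infty(\Omega_N)$. Write $\nu=\psi^2dz$ with $\psi=Fe^{-\alpha H_N/2}Z_N^{-1/2}$. Then
\begin{align}
\Ent(\nu)&=\int\psi^2\log\psi^2dz+\alpha\E H_N+\log Z_N,\label{ent}\\
I(\nu)&=4\int|\nabla\psi|^2dz+\alpha^2\E|\nabla H_N|^2-2\alpha\E\Delta H_N,\label{fis}
\end{align}
where $0\le\Delta H_N\le2\Lambda N^2$ on $\Omega_N$.

We also need the bound
\begin{equation}\label{Z}
\log Z_N\le-\alpha N^2E(\mu_V)+\frac\alpha2N\log N+C'N .
\end{equation}
To see it, spread each particle uniformly over a disc of radius $N^{-1/2}$. The resulting measure has energy at least $E(\mu_V)$. Since $\log|\cdot|$ is subharmonic and $\nabla^2V$ is bounded, this gives
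\[
H_N\ge N^2E(\mu_V)-\tfrac12N\log N-C'N .
\]
From $|z_{ij}|\le(1+|z_i|)(1+|z_j|)$ we also have $H_N\ge\frac N2\sum_iV(z_i)-C'N^2$. Average the two bounds with weights $1-1/N$ and $1/N$, and integrate.

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $K>K(\beta)$ and set
\[
\Phi_N(\nu)=\frac{\Ent(\nu)}{N^2}-\frac{K}{4\alpha\rho}\,\frac{I(\nu)}{N^3}.
\]
By a diagonal argument, it suffices to show that $\limsup_N\sup_\nu\Phi_N(\nu)\le0$. Suppose instead that $\Phi_N(\nu_N)\ge\varepsilon>0$ along a subsequence.

\emph{An upper bound for $\Phi_N$.} Let $j=J(\psi)/N^3$. The Euclidean Log-Sobolev inequality in $\R^{2N}$ (cf. \cite{BGL}) gives
\[
\int\psi^2\log\psi^2\le N\log\Big(\frac1{\pi eN}\int|\nabla\psi|^2\Big)\le3N\log N+j .
\]

Next we control close pairs. For the squares of a grid of side $4r$, containing $n_q$ particles, \eqref{vir} and Cauchy's inequality give $\sum_qn_q(n_q-1)\le Cr(N\sum_i|u_i|^2)^{1/2}$. If the grid is shifted at random, two points at distance at most $r$ share a square with probability at least $1/2$. The same bound therefore holds for the number of pairs at distance at most $r$. Integrating it against $dr/r$,
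\[
\E\,\frac1{N^2}\sum_{i\ne k}\log_+\frac\delta{|z_{ik}|}\le C'\delta\sqrt j\qquad(\delta>0).
\]

Finally,
\[
|\nabla H_N|^2=N^2\sum_i|\nabla V(z_i)|^2-2N\sum_{i\ne k}k_V(z_i,z_k)+4\sum_i|u_i|^2 .
\]
Inserting these facts in \eqref{ent}, \eqref{fis} and \eqref{Z}, we obtain
\begin{equation}\label{Phi}
\begin{split}
\Phi_N(\nu)\le{}&\alpha\,\E\int\Big(V-\frac K{4\rho}|\nabla V|^2\Big)dL_N-\alpha E(\mu_V)\\
&+\frac\alpha{N^2}\,\E\sum_{i\ne k}\Big(\frac K{2\rho}k_V(z_i,z_k)-\log\max(|z_{ik}|,\delta)\Big)\\
&-\Big(\frac K{\alpha\rho}-\frac1{N^2}\Big)j+C'\delta\sqrt j+o(1),
\end{split}
\end{equation}
uniformly in $\nu$. By \eqref{V} we have $V\le|\nabla V|^2/(4\rho)$, and $K>1$. Taking $\delta=1$, we see that for large $N$ both $j$ and $\E\int|z|^2dL_N$ are uniformly bounded on the set of $\nu$ with $\Phi_N(\nu)\ge0$.

\emph{Localization.} Let $(\phi_l)$ be a sequence in $C_c^\infty(\C)$, dense in the unit ball of $C_0(\C)$. For each $p$, choose finitely many smooth functions $G_k$ on $[-1,1]^p$, with supports of diameter at most $1/p$ and $\sum_kG_k^2=1$. Put
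\[
g_k(z)=G_k\Big(\int\phi_1dL_N,\dots,\int\phi_pdL_N\Big).
\]
For fixed $p$ we have $\sum_k|\nabla g_k|^2=O(1/N)$. So we may let $p=p_N\to\infty$ slowly enough that this sum is at most $1$.

Write $g_k^2\nu=w_k\nu^k$, with $\nu^k$ a probability measure. Convexity gives $\Ent(\nu)\le\sum_kw_k\Ent(\nu^k)$. Since $\sum_kg_k\nabla g_k=0$, we also have $\sum_kw_kI(\nu^k)\le I(\nu)+4$. Hence one of the measures $\nu_N^k$ satisfies $\Phi_N\ge\varepsilon/2$, and we replace $\nu_N$ by it.

Along a further subsequence, $L_N$ now converges vaguely to a fixed measure $\mu$, uniformly on the support of $\nu_N$. By the moment bound, $\mu$ is a probability measure with finite second moment, and the convergence is weak. Since $j$ is bounded, Proposition \ref{p:liminf} applies.

\emph{The limit.} The functions $V-K|\nabla V|^2/(4\rho)$ and $-\log\max(|x-y|,\delta)$ are continuous and bounded above. The kernel $k_V$ is bounded and $\mu\otimes\mu$-almost everywhere continuous. Let $N\to\infty$ and then $\delta\to0$ in \eqref{Phi}. With $\lambda=t/\alpha^2=1/K(\beta)\le1$, inequality \eqref{liminf} gives
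\[
\frac\varepsilon{2\alpha}\le E(\mu)-E(\mu_V)-\frac K{4\rho}\big(Q+4M+4(1+\lambda)T\big)(\mu).
\]
Here $T(\mu)<\infty$ by \eqref{liminf}. By the two items of Theorem \ref{t:sing}, $E(\mu)$ is finite and
\[
Q+4M+4(1+\lambda)T=(1-\lambda)(Q+4M+4T)+\lambda(Q+4M+8T)\ge4\rho\lambda\big(E(\mu)-E(\mu_V)\big).
\]
Since $K\lambda>1$ and $E(\mu)\ge E(\mu_V)$, we get $\varepsilon\le0$, a contradiction.
\end{proof}

The gas $P_N$ is reversible for the Langevin dynamics
\[
dz_s=-\frac1N\nabla H_N(z_s)\,ds+\sqrt{\frac4{\beta N}}\,dB_s,
\]
which we understand as the diffusion associated with the Dirichlet form $\frac2{\beta N}\int|\nabla F|^2dP_N$. Let $\nu_s$ be its law at time $s$.

\begin{corollary}
For all large $N$, every initial law of finite entropy and every $s\ge0$,
\[
\Ent(\nu_s)\le\exp\Big(-\frac{4\rho s}{K(\beta)+\varepsilon_N}\Big)\Ent(\nu_0)+\varepsilon_NN^2 .
\]
\end{corollary}

\begin{proof}
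The entropy is dissipated at the rate $2I(\nu_s)/(\beta N)$ (cf. \cite{BGL}). Apply \eqref{main} and Gronwall's lemma.
\end{proof}

For $\beta\le2\sqrt2$ the limiting rate is $4\rho$. It is attained by translates of $P_N$ when $V(z)=\rho|z|^2$. No regularity of the initial empirical measure is assumed.

\section{Sharpness, and the Low Temperature Regime}

\begin{theorem}\label{t:lower}
Let $V(z)=\rho|z|^2$. Assume that \eqref{main} holds for symmetric $\nu$, with some $\varepsilon_N\to0$ and with a number $K$ in place of $K(\beta)$. Then
\begin{enumerate}
\item $K\ge1$, so that Theorem \ref{t:main} is sharp for $\beta\le2\sqrt2$;
\item $K\ge c\beta$, so that it has the right order as $\beta\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we take $\rho=1$.
\begin{enumerate}
\item Let $\nu$ be the image of $P_N$ under the translation of all the particles by $a\ne0$. Then $\Ent(\nu)=\alpha N^2|a|^2$ and $I(\nu)=4\alpha^2N^3|a|^2$, so $\Ent(\nu)=I(\nu)/(2\beta N)$. This forces $K\ge1$.

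\item By the first item we may assume $\alpha\ge1$. Let $x_1,\dots,x_N$ be the vertices of a regular polygon centered at $0$, with $|x_i|^2=(N-1)/(2N)$. Since $u_i=(N-1)/(2x_i)$, this is a critical point of $H_N$. Also $|x_{ij}|\ge2/N$ and $\sum_{j\ne i}|x_{ij}|^{-2}\le CN^2$.

Put $\sigma=1/(2N\sqrt\alpha)$ and $z_i=x_i+\sigma\xi_i$. Here the $\xi_i$ are independent with density $\varphi^2$, for a fixed smooth $\varphi$ supported in the unit disc. Let $\nu=\psi^2dz$ be the symmetrized law of $z$. The $N!$ permuted copies have disjoint supports, so
\[
\int|\nabla\psi|^2=CN\sigma^{-2}\le C\alpha N^3 .
\]
Before symmetrization, $|z_{ij}|\ge|x_{ij}|/2$, so $|u_i(z)-u_i(x)|\le C\sigma N^2$. It follows that $|\nabla H_N|^2\le CN^3/\alpha$ on the support of $\nu$. By \eqref{fis}, $I(\nu)\le C\alpha N^3$.

On this support, $L_N$ converges to the uniform measure on the circle of radius $1/\sqrt2$, which has energy $(1+\log2)/2$. The measure $\mu_V$ is uniform on the unit disc and has energy $3/4$. Jensen's inequality gives
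\[
\log Z_N\ge-\tfrac34\alpha N^2-C'N,\qquad\int\psi^2\log\psi^2\ge-CN .
\]
By \eqref{ent} and lower semicontinuity of the energy,
\[
\liminf\frac{\Ent(\nu)}{N^2}\ge\alpha\,\frac{2\log2-1}4>0 .
\]
On the other hand $I(\nu)/(2\beta N^3)\le C$. Hence $K\ge c\beta$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
\begin{enumerate}
\item The polygon shows that the second term of $\mathcal D$ cannot be omitted from \eqref{pl}.
\item We do not know the largest $\beta$ for which $K=1$ is admissible. It probably exceeds $2\sqrt2$, since \eqref{local} uses only the fluctuations tangent to the curve.
\end{enumerate}
\end{remark}

\section{A Defect of Order $N$}

\begin{theorem}\label{t:N}
Let $V$ satisfy \eqref{V} and let $\beta>0$. For every $N\ge2$ and every symmetric probability measure $\nu=F^2P_N$,
\[
\Ent(\nu)\le\frac{C(1+\beta^2)}{\beta\rho N}\,I(\nu)+C'N .
\]
\end{theorem}

We spread each particle over a disc of the size of its distance to the nearest neighbor, a device used by Lebl\'e and Serfaty \cite{LS}. Put
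\[
d_i=\min_{j\ne i}|z_{ij}|,\qquad r_0=\tfrac13(\Lambda N)^{-1/2},\qquad r_i=\min(d_i/2,r_0).
\]
The error is controlled by the following Hardy type inequality.

\begin{lemma}\label{l:hardy}
For real $\psi\in C_c^1(\Omega_N)$ with $\int\psi^2=1$,
\[
\E\sum_ir_i^{-2}\le C\Big(\int|\nabla\psi|^2dz+\E|\nabla H_N|^2+\Lambda N^2\Big).
\]
\end{lemma}

\begin{proof}
Call an index $i$ \emph{good} if $d_i\le r_0$ and $d_j\ge d_i/2$ whenever $|z_{ij}|\le10d_i$. Start from any $i$ with $d_i\le r_0$, and as long as the current index is not good, pass to an index violating this condition. We reach a good $j$ with $d_j\le d_i$ and $|z_{ij}|\le20d_i$. For given $j$ and $k\ge0$, at most $C$ such indices $i$ have $2^kd_j\le d_i<2^{k+1}d_j$, by packing. Hence
\begin{equation}\label{good}
\sum_ir_i^{-2}\le C\sum_{i\text{ good}}d_i^{-2}+C\Lambda N^2 .
\end{equation}

Fix $i$ and the set $Y$ of the other particles, and regard everything as a function of $w=z_i$. Set $d(w)=\mathrm{dist}(w,Y)$ and $e=|\nabla_i\psi|^2+|\nabla_iH_N|^2\psi^2$. Let $\Gamma$ be a circle of radius $r\le3r_0$ that avoids $Y$ and surrounds at least one of its points. The flux of $\nabla_iH_N$ through $\Gamma$ is at most $2\pi\Lambda Nr^2-4\pi\le-2\pi$. Thus $\int_\Gamma|\nabla_iH_N|^2\ge2\pi/r$, and
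\[
r^{-2}\int_\Gamma\psi^2\le Cr^{-1}\min_\Gamma\psi^2+C\int_\Gamma|\nabla_i\psi|^2\le C\int_\Gamma e .
\]
Integrate over concentric circles. For the second inequality below, use also the Poincar\'e inequality of a disc. We get
\begin{equation}\label{two}
\int_{D(a,s)}\frac{\psi^2}{|w-a|^2}\le C\int_{D(a,s)}e,\qquad
\frac1{d(b)^2}\int_{D(b,3d(b))}\psi^2\le C\int_{D(b,3d(b))}e,
\end{equation}
for $a\in Y$, $s\le r_0$ and $0<d(b)\le r_0$.

By Besicovitch's covering theorem \cite[Theorem 2.7]{Ma}, the positions for which $i$ is good are covered by discs $D(b,3d(b))$ with bounded overlap, centered at such positions. Let $w$ lie in one of these discs. Either $d(w)\ge d(b)/4$, or $w$ is within $d(b)/4$ of a point $a\in Y$. In the second case, since $b$ is a good position, the distance $s_a$ from $a$ to the rest of $Y$ is at least $d(b)/2$. So $w$ lies in $D(a,\min(s_a/2,r_0))$, and these last discs have disjoint interiors.

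Thus \eqref{two} gives $\int_{\{i\text{ good}\}}\psi^2d(w)^{-2}dw\le C\int e\,dw$. Integrate over $Y$, sum over $i$ and use \eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:N}]
We first bound the energy. Let $\mu_z$ be the average of the uniform probability measures on the discs $D_i=D(z_i,r_i)$, which have disjoint interiors. The mean value property and the convexity of $V$ give
\[
N^2E(\mu_z)\ge H_N(z)+\sum_i\log\frac1{r_i}\ge H_N(z)+\frac12N\log N-C'N .
\]
The field $\phi=N\nabla V-2N\overline{\cC\mu_z}$ has a mean on $D_i$ that differs from $\nabla_iH_N$ by at most $\Lambda Nr_0$. By Plancherel's formula, $\int_\C|\nabla(N\cC\mu_z)|^2\le C\sum_ir_i^{-2}$. The Poincar\'e inequality on each disc then yields
\[
\sum_i\frac1{|D_i|}\int_{D_i}|\phi|^2\le2|\nabla H_N|^2+C\sum_ir_i^{-2}+C\Lambda N^2 .
\]
Apply Corollary \ref{c:mf} to $\mu_z$ and use \eqref{Z}. The terms in $N\log N$ cancel, and
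\begin{equation}\label{energy}
\alpha H_N+\log Z_N\le\frac{C\alpha}{\rho N}\Big(|\nabla H_N|^2+\sum_ir_i^{-2}\Big)+C'N .
\end{equation}

We turn to the first term of \eqref{ent}. Divide the plane into squares $q$ of side $l=(\alpha\rho N)^{-1/2}$, and let $n_q$ be the number of particles in $q$. This divides $\C^N$ into cubes. By symmetry, a cube with occupation numbers $(n_q)$ has $\nu$-measure at most $\prod_qn_q!/N!$. The uniform measure on a cube of side $l$ satisfies a Log-Sobolev inequality with constant $Cl^2$, by tensorization. Applying it on each cube,
\[
\int\psi^2\log\psi^2\le-2N\log l-\log N!+\E\sum_q\log n_q!+Cl^2\int|\nabla\psi|^2 .
\]
The first two terms add up to at most $C'N$, and $\log n!\le\alpha^2n^2+C'n$.

If $n_q\ge2$, the discs $D_i$ with $z_i\in q$ lie in a square of side $3l$. So $\sum_{z_i\in q}r_i^2\le Cl^2$, and Cauchy's inequality gives $n_q^2\le Cl^2\sum_{z_i\in q}r_i^{-2}$. Therefore
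\begin{equation}\label{entropy}
\int\psi^2\log\psi^2\le\frac C{\alpha\rho N}\int|\nabla\psi|^2+\frac{C\alpha}{\rho N}\,\E\sum_ir_i^{-2}+C'N .
\end{equation}

Combining \eqref{ent}, \eqref{energy}, \eqref{entropy} and Lemma \ref{l:hardy}, we arrive at
\[
\Ent(\nu)\le\frac{C(1+\alpha^2)}{\alpha\rho N}\Big(\int|\nabla\psi|^2+\alpha^2\E|\nabla H_N|^2\Big)+C'N .
\]
By \eqref{fis}, the expression in large parentheses is at most $I(\nu)+4\alpha\Lambda N^2$. This completes the proof.
\end{proof}

\begin{remark}
For a symmetric initial law, Theorem \ref{t:N} gives
\[
\Ent(\nu_s)\le e^{-c\rho s/(1+\beta^2)}\,\Ent(\nu_0)+C'N .
\]
At any temperature, an initial entropy polynomial in $N$ is thus reduced to a bounded entropy per particle within a time $O(\log N)$.
\end{remark}

\end{document}
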